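\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bX}{\mathbf X}\newcommand{\bB}{\mathbf B}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bG}{\mathbf G}\newcommand{\bV}{\mathbf V}\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}\newcommand{\bN}{\mathbf N}\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\Ch}{\mathbb C}\newcommand{\cC}{\mathcal C}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{The exact range of the fractional Brownian limit\\ in point impact regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
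We study estimation of the sensitive time point in the point impact regression model when the Hurst exponent $H$ of the predictor may vary with the sample size $n$. The fractional Brownian approximation of McKeague and Sen for the least squares estimator is shown to hold if $nH^{4/3}\to\infty$ and $(1-H)\log n\to\infty$, for any errors whose sample variance converges to a positive limit. Both conditions are necessary, already for normal errors. As $H\to0$, the logarithm of the estimation error follows Chernoff's distribution. With a suitable estimator this law persists down to the threshold $nH=1+2\sigma^2/\beta^2$, where $\beta$ is the slope and $\sigma^2$ the error variance. Under normal errors no estimator improves on it, and below the threshold consistent estimation is impossible.
\end{abstract}

\section{Introduction}

This paper is concerned with the precision attainable for the time point $\theta$ in the regression model
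\begin{equation}\label{model}
Y=\alpha+\beta X(\theta)+\varepsilon ,
\end{equation}
where $X$ is a completely observed fractional Brownian motion (fBm) on $[0,1]$ with Hurst exponent $H$, and $\varepsilon$ is independent of $X$. The model is due to McKeague and Sen \cite{ms}. For fixed $H$ and i.i.d.\ errors with more than two moments, their Theorem 2.1 gives the least squares estimator of $\theta$ the rate $n^{1/(2H)}$. The limit is a multiple of
\[
\Delta_H=\mathop{\arg\min}_{h\in\mathbb R}\{|h|^{2H}-2B_H(h)\},
\]
where $B_H$ is a standard two-sided fBm. Our aim is to determine exactly for which sequences $H=H_n$ this approximation is correct, and what replaces it for rougher trajectories.

The question is raised by the application in \cite{ms}. The rate $n^{1/(2H)}$ suggests that precision improves without bound as $H$ decreases. Yet in their gene expression example, with $n=40$ and $H$ near $0.1$, localization is lost abruptly as the noise grows. A theorem for fixed $H$ cannot say whether $40$ is a large sample at that roughness.

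Related work includes a logistic version of (\ref{model}) \cite{lm}, an extension to several points of impact together with a functional linear term \cite{kps}, and an extension to unknown link functions \cite{poss}. The last two papers obtain the rate $n^{-1/\kappa}$ for covariances with a singularity of order $\kappa$ on the diagonal. All three keep the law of $X$ fixed. The variable $\Delta_H$ also occurs in cusp estimation \cite{kknh}. We know of no earlier result on (\ref{model}) that is uniform in $H$.

We find that three orders of sample size matter as $H\to0$. Consistent estimation becomes possible at order $H^{-1}$, with a sharp constant. The approximation by $\Delta_H$ becomes valid beyond order $H^{-4/3}$. The usual normal approximation for the slope becomes valid only beyond order $H^{-2}$.

The proofs exploit the resemblance between an fBm with small $H$ and a branching random walk; compare the log-correlated limit in \cite{nr}. We use Takenaka's representation of fBm \cite{tak} and Bramson's truncated second moment method \cite{bram}. The walk has decreasing variances, and the maxima of such processes carry a cube root correction \cite{fz,mz}. Here that correction would have the same order as the fluctuations we need to identify. The main technical step is an induction over scales that makes it unnecessary to compute it.

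Section \ref{LSE} gives the range of validity of the fBm limit. Section \ref{rough} treats very rough trajectories and optimality. Section \ref{conc} lists what remains open, and Section \ref{proofs} contains the proofs.

\section{Least squares estimation of the sensitive time point}\label{LSE}

We observe $(X_i,Y_i)$, $i=1,\dots,n$, from (\ref{model}) with true parameters $(\alpha_0,\beta_0,\theta_0)$. Fix $a\in(0,1)$ and assume the following.

\begin{itemize}
\item[(A1)] The $X_i$ are independent standard fBms with exponent $H=H_n$, where $1/(n-1)<H<1$.
\item[(A2)] The parameters are fixed, with $\beta_0\ne0$ and $a<\theta_0<1$.
\item[(A3)] The vector of errors is independent of the trajectories, and
\[
s_n^2\equiv\frac1{n-1}\sum_{i=1}^n(\varepsilon_i-\bar\varepsilon_n)^2\stackrel P\to\sigma^2\in(0,\infty).
\]
\end{itemize}

The errors need not be independent or identically distributed. Let $(\hat\alpha_n,\hat\beta_n,\hat\theta_n)$ minimize $\sum_i[Y_i-\alpha-\beta X_i(\theta)]^2$ over $\mathbb R^2\times[a,1]$. In case of ties, a fair coin selects the smallest or the largest minimizing $\theta$. Put
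\[
\hat\Delta_n=\Big(\frac{n\beta_0^2}{s_n^2}\Big)^{1/(2H)}(\hat\theta_n-\theta_0),\qquad
\mathcal K_n=\sup_x|P(\hat\Delta_n\le x)-P(\Delta_H\le x)| .
\]

\begin{theorem}\label{main}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item[\textup{(i)}] We have $\mathcal K_n\to0$ provided that
\begin{equation}\label{range}
nH^{4/3}\to\infty\qquad\text{and}\qquad(1-H)\log n\to\infty .
\end{equation}
\item[\textup{(ii)}] If the errors are i.i.d.\ $N(0,\sigma^2)$, then \textup{(\ref{range})} is also necessary for $\mathcal K_n\to0$.
\item[\textup{(iii)}] If \textup{(\ref{range})} holds and $H\to H_0\in(0,1]$, then $\hat\alpha_n-\alpha_0=\bar\varepsilon_n+o_P(n^{-1/2})$. Moreover, conditionally on the errors and in probability,
\[
\big(\sqrt n(\hat\beta_n-\beta_0),\hat\Delta_n\big)\dto\big(\sigma\theta_0^{-H_0}N,\Delta_{H_0}\big),
\]
where $N$ is standard normal and independent of $\Delta_{H_0}$.
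\end{enumerate}
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item For constant $H$ and centered i.i.d.\ errors, part (iii) gives the joint limit of \cite{ms} under finite variance alone.
\item In part (i), $s_n$ may be replaced by $\sigma$ if $s_n-\sigma=o_P(H^{1/3})$. By the Marcinkiewicz--Zygmund law, this holds throughout (\ref{range}) for i.i.d.\ errors with a finite moment of order $8/3$.
\item The parameter space in \cite{ms} has $a=0$, but some restriction is needed even for fixed $H$. The process $s\mapsto e^{Hs}(X_i(e^{-s}))_{i\le n}$ is stationary and ergodic, so its directions are dense in the sphere. With $a=0$ and unrestricted slope, the residual sum of squares therefore has infimum zero almost surely.
\item The bound $(n-1)H>1$ in (A1) ensures that the minimum is attained, since an $(n-1)$-dimensional fBm then does not vanish on $[a,1]$.
\end{enumerate}

\section{Very rough trajectories}\label{rough}

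Let $W$ be a two-sided Brownian motion. Chernoff's variable $\Ch=\arg\max_z\{W(z)-z^2\}$ has a symmetric, positive density \cite{ch,gr}. Define
\[
c_*=1+\frac{2\sigma^2}{\beta_0^2},\qquad
\mu_n=\frac1{2H}\log\frac{2s_n^2}{\beta_0^2(nH-1)},\qquad
a_n=2^{-1/3}(H-n^{-1})^{2/3}.
\]

\subsection{The limit distribution}

For the smallest sample sizes we estimate the slope separately. Let $\tilde\beta_n$ be the slope in the simple linear regression of $Y_i$ on $\int_0^1X_i(t)\,dt$. Let $\tilde\theta_n$ minimize $\sum_i[Y_i-\alpha-\tilde\beta_nX_i(\theta)]^2$ over $(\alpha,\theta)\in\mathbb R\times[a,1]$. Neither estimator uses $H$ or $\sigma$.

\begin{theorem}\label{chern}
Assume \textup{(A1)--(A3)} and let $H\to0$.
\begin{enumerate}
\item[\textup{(i)}] If $\liminf nH>c_*$ and $n\le H^{-2}$, then $a_n(\log|\tilde\theta_n-\theta_0|-\mu_n)\dto\Ch$.
\item[\textup{(ii)}] If $nH^{7/6}\to\infty$, then $a_n(\log|\hat\theta_n-\theta_0|-\mu_n)\dto\Ch$, and
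\begin{equation}\label{bias}
\hat\beta_n=\beta_n^\circ+(1+o_P(1))\frac{\sigma^2}{\beta_0nH},
\end{equation}
where $\beta_n^\circ$ is the least squares slope computed with $\theta_0$ known.
\item[\textup{(iii)}] $2^{-1/3}H^{2/3}\{\log|\Delta_H|-(2H)^{-1}\log(2/H)\}\dto\Ch$.
\end{enumerate}
\end{theorem}

The ranges in (i) and (ii) overlap, and together they cover all sequences with $\liminf nH>c_*$.

\subsection{Optimality}

In the next result $\alpha_0$, $\beta_0$, $\sigma$ and $H$ may all be known to the statistician, and $\mu_n$ is computed with $\sigma$ in place of $s_n$.

\begin{theorem}\label{lower}
Let the trajectories be independent fBms with $H\to0$, and let the errors be i.i.d.\ $N(0,\sigma^2)$ and independent of them. Let the sensitive time point $\theta$ be drawn uniformly from an interval $\Theta_n\subset[a,1]$. Let $T_n$ be any, possibly randomized, estimator.
\begin{enumerate}
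\item[\textup{(i)}] If $\liminf nH>c_*$ and $|\Theta_n|\ge n^{-2}$, then for every $z$,
\[
\limsup_nP\{a_n(\log|T_n-\theta|-\mu_n)\le z\}\le P(\Ch\le z).
\]
\item[\textup{(ii)}] If $\limsup nH<c_*$ and $\Theta_n$ is a fixed interval, then
\[
\lim_{r\downarrow0}\limsup_nP(|T_n-\theta|\le r)=0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Discussion}

The threshold $c_*$ is sharp. If $nH\to c\in(c_*,\infty)$, the error of $\tilde\theta_n$ is exponentially small in $n$. If $c<c_*$, no estimator is consistent. For a given large $n$, roughness therefore helps only until $H$ is of order $1/n$.

An informal calculation explains the centering. Take $\beta_0=1$. At resolution $e^u$, the unresolved part of $X$ acts as extra noise of variance $v\approx e^{2Hu}/2$. Lowering $u$ by one unit yields information $nHv/(\sigma^2+v)$ and costs one unit of entropy. The two balance at $u=\mu_n$. The fixed-$H$ limit omits $v$ from the denominator, which moves the balance point by about $1/(2nH^2)$. This shift is negligible against fluctuations of order $H^{-2/3}$ exactly when $nH^{4/3}\to\infty$.

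Suppose that $nH^{4/3}\to\kappa\in(0,\infty)$. By Theorem \ref{chern}, the symmetric Wald interval based on $\Delta_H$, even with $H$, $s_n$ and $\beta_0$ known, has limiting coverage $P(\Ch\le q-2^{-4/3}/\kappa)$. Here $P(\Ch\le q)$ is the nominal level. In the range of (\ref{bias}), the bias of $\hat\beta_n$ is negligible on the $\sqrt n$ scale if and only if $nH^2\to\infty$.

\section{Concluding remarks}\label{conc}

We have identified the range of validity of the fBm approximation, and the optimal error distribution above the consistency threshold. Three questions remain open. We do not treat the critical case $nH\to c_*$. When $nH^{7/6}$ is bounded, the Chernoff limit is proved for $\tilde\theta_n$ but not for $\hat\theta_n$. Finally, we have not determined for which sequences $H\to0$ the residual bootstrap of \cite{ms} remains consistent.

\section{Proofs}\label{proofs}

We take $\alpha_0=0$ and $\beta_0=1$, as we may, and pass to subsequences freely. Except where normal errors are assumed, we condition on the errors and write $\sigma$ for $s_n$, which then converges to a positive limit. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that do not depend on $n$ or $H$.

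Projecting out the intercept gives the observation $\by=\bV+\be$ in $\mathbb R^d$, where $d=n-1$. Here $|\be|^2=d\sigma^2$, $\bV=\bX(\theta_0)$, and $\bX$ has independent fBm coordinates. A plain letter denotes the coordinate of the corresponding bold vector along $\be$. Put
\[
\bB(t)=\bX(\theta_0+t)-\bV,\qquad \bZ(b,t)=(b-1)\bV+b\bB(t).
\]
Then $(\hat b,\hat t)=(\hat\beta_n,\hat\theta_n-\theta_0)$ minimizes
\[
Q(b,t)=|\by-b\bX(\theta_0+t)|^2-|\be|^2=|\bZ|^2-2\sigma\sqrt d\,Z .
\]
We also write $\bB(t)=\kappa(t)\bV+\bB^\perp(t)$, where $\bB^\perp$ is independent of $\bV$ and
\[
\kappa(t)=\frac{(\theta_0+t)^{2H}-\theta_0^{2H}-|t|^{2H}}{2\theta_0^{2H}} .
\]
The correlation $\varrho(t)$ of $B(t)$ and $V$ thus satisfies $|\varrho(t)|\lesssim|t|^H+|t|^{1-H}$.

\subsection{Rate of convergence}

We use two known bounds. The first is
\begin{equation}\label{sup}
E\sup_{|t|\le r}B_H(t)\asymp E\sup_{|t|\le r}|B_H(t)|\asymp r^HH^{-1/2};
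\end{equation}
see \cite{bmnz}. The second is the deviation inequality of \cite{lmpv}. If $\bZ$ consists of $d$ independent copies of a separable centered Gaussian process $Z$, then
\begin{equation}\label{dev}
E\sup\big||\bZ|-(d\Var Z)^{1/2}\big|\lesssim E\sup|Z| .
\end{equation}

\begin{lemma}\label{rate}
Suppose that $\delta_n\equiv\log n/\{nH(1-H)\}^{1/2}\to0$, and let $\nu^2=d\Var Z(b,t)$. Then, uniformly in $(b,t)$,
\[
|\bZ|^2=\nu^2+O_P(\delta_n)(1+\nu^2).
\]
Uniformly on $\{Q\le1\}$, we have $|b-1|+|b||t|^H=O_P\big((nH)^{-1/2}(1-H)^{-1}\big)$.
\end{lemma}

\begin{proof}
The variables $0$, $X(\theta_0)$ and $X(\theta_0+t)$ form a triangle in $L^2$ with sides $p^H\le q^H\le(p+q)^H$, where $\{p,q\}=\{|t|,\theta_0\wedge(\theta_0+t)\}$. Since $(p+q)^H-q^H\le Hp^H$, Heron's formula gives $16\,\mathrm{Area}^2\ge(1-H)p^{2H}q^{2H}$. Hence $1-\varrho^2\gtrsim1-H$, and
\begin{equation}\label{coer}
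|b-1|+|b||t|^H\lesssim(1-H)^{-1/2}(\Var Z)^{1/2}.
\end{equation}
With (\ref{sup}), this shows that for every $r>0$,
\[
E\sup_{\Var Z\le r^2}|Z|\lesssim r\{H(1-H)\}^{-1/2}.
\]
The same bound, with $r=1$, holds for $Z/(\Var Z)^{1/2}$ on $\{\Var Z\ge1\}$. Apply (\ref{dev}) to this normalized process, to $\{\nu\le1\}$, and to the $O(\log n)$ dyadic shells in between. Summing gives the first claim.

On the event that the relative error in the first claim is small, a point with $Q\le1$ and $R\le\nu\le2R$, $R$ large, must have $\sqrt d\,Z\gtrsim R^2$. By Markov's inequality, such a point exists with probability $\lesssim R^{-1}\{H(1-H)\}^{-1/2}$. Sum over dyadic $R$ and use (\ref{coer}).
\end{proof}

Introduce local parameters by
\[
b=1+\frac{\sigma g}{\theta_0^H\sqrt d},\qquad t=r_nh,\qquad r_n=(\sigma^2/d)^{1/(2H)} .
\]
Set $\zeta=V/\theta_0^H$ and $B_H(h)=r_n^{-H}B(r_nh)$. Lemma \ref{rate} gives
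\begin{equation}\label{local}
\sigma^{-2}Q=g^2+b^2|h|^{2H}+2bg|h|^H\varrho(t)-2g\zeta-2bB_H(h)+O_P(\delta_n)(1+g^2+b^2|h|^{2H}).
\end{equation}

\subsection{Proof of Theorem \ref{main} when $H$ is bounded away from zero}\label{away}

Let $H\to H_0\in(0,1]$ and $(1-H)\log n\to\infty$. By Lemma \ref{rate}, we may restrict attention to $|g|+|h|^H\le\log^2n$. On this set $b\to1$ and $\varrho(t)\to0$ uniformly. Summing (\ref{sup}) over dyadic shells gives $\sup_h|B_H(h)|/(1+|h|^H)^{3/2}=O_P(1)$, so the minimizer of (\ref{local}) is tight.

On compact sets, (\ref{local}) converges weakly to $g^2-2gN+|h|^{2H_0}-2B_{H_0}(h)$, with $N$ independent of $B_{H_0}$. The limit has a unique minimizer by \cite[Lemma 2.6]{kp}. The argmin theorem \cite[Theorem 3.2.2]{vw} now gives the joint limit in (iii). The same argument gives $\Delta_H\dto\Delta_{H_0}$. The sample mean of the trajectories is independent of the projected data. Hence $\sqrt n(\hat\alpha_n-\bar\varepsilon_n)$ is conditionally centered normal, with variance $\Var Z(b,t)$ evaluated at $(\hat b,\hat t)$, and this tends to zero.

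Tilting by $\exp\{B_{H_0}(s)-|s|^{2H_0}/2\}$ turns the law of $\Delta_{H_0}$ into that of $s+\Delta_{H_0}$. All translates of this law are therefore equivalent, so it has no atoms. P\'olya's theorem gives $\mathcal K_n\to0$.

For necessity, suppose that $(1-H)\log n$ converges to a finite limit. Then $H\to1$, and
\[
\omega_n^2\equiv1-r_n^{2-2H}\asymp(1-H)\log n,\qquad \omega_n\to\omega\in[0,1).
\]
Differentiation gives $\theta_0^H\kappa'(t)=1+O(1-H)$ uniformly in $t$. For $x=|h-h'|$ bounded, it follows that
\begin{align*}
r_n^{-2H}\Var\{B^\perp(r_nh)-B^\perp(r_nh')\}
&=x^{2H}\{1-(r_nx)^{2-2H}(1+O(1-H))\}\\
&=\omega_n^2x^{2H}\{1+O((1+|\log x|)/\log n)\}.
\end{align*}
Thus $B^\perp(r_nh)/(r_n^H\omega_n)$ converges weakly on compact sets to $hN$. Also $|\bB^\perp(r_nh)|^2/(\sigma\omega_n)^2\to h^2$ locally uniformly in probability, by (\ref{dev}).

Put $\bz=\bB^\perp/(1+\kappa)$. The residual sum of squares, minimized over $b$, is
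\[
|\be-\bz|^2-\frac{\langle\be-\bz,\bV+\bz\rangle^2}{|\bV+\bz|^2}
=\text{const}-2\langle\be,\bz\rangle+|\bz|^2+O_P(\omega_n/\sqrt n).
\]
After subtracting the constant and dividing by $\sigma^2\omega_n$, it converges to $-2hN+\omega h^2$. If $\mathcal K_n\to0$, then $\hat\Delta_n\dto\Delta_1\sim N(0,1)$. This is impossible when $\omega=0$, because the limiting criterion has no local minimum. It is also impossible when $\omega>0$, because the minimizer is $N/\omega$.

\subsection{Decomposition by scales}

From now on $H\to0$. Let $\mathcal W$ be an $\mathbb R^d$-valued Gaussian white noise on the set of intervals $I=(x,x+r)$, with intensity $H(1-2H)r^{2H-2}\,dx\,dr$. The intervals that contain $\theta$ but not $\theta'$ have measure $|\theta-\theta'|^{2H}/2$. Following \cite{tak}, we may therefore take
\[
\bX(\theta)=\int(1\{\theta\in I\}-1\{0\in I\})\,d\mathcal W .
\]
Define the fine and coarse parts at scale $e^u$ by
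\[
\bG_u(\theta)=\mathcal W\{I:\theta\in I,\ |I|\le e^u\},\qquad \bX^u=\bX-\bG_u .
\]
The process $\bG_u$ is stationary and has dependence range $e^u$. Its coordinates have variance
\[
v=v(u)=\tfrac12(1-2H)e^{2Hu},\qquad\text{so that}\quad v'=2Hv .
\]
Increments of $\bX^u$ involve only intervals longer than $e^u$, and
\begin{equation}\label{coarse}
\Var\{X^u(\theta)-X^u(\theta')\}\lesssim Hv(u)e^{-u}|\theta-\theta'| .
\end{equation}

\begin{lemma}\label{inv}
Let $\delta=n^{-2}$. The laws of the processes $(X_i(\theta\pm t):|t|\le2\delta,\ i\le n)$, for either sign and $|\theta-\theta_0|\le\delta$, are within $O(n^{-1/2})$ of one another in total variation.
\end{lemma}

\begin{proof}
Use the representation with $n$ coordinates and take $e^u=a/2$. Write
\[
\bX(\theta+t)=[\bG_u(\theta)+\bX(\theta+t)-\bX(\theta)]+\bE_1+\bE_2 .
\]
Here $\bE_1$ is the contribution to $\bX^u(\theta)$ of the intervals with an endpoint within $2\delta$ of $\theta$, and $\bE_2$ is the rest of $\bX^u(\theta)$. The law of the bracket is invariant under translation and reflection. We have $E|\bE_1|^2\lesssim n\delta$. The vector $\bE_2$ is independent of the other terms, and its coordinate variance is $\theta_0^{2H}-v(u)+O(\delta)\asymp1$. Condition on the other terms and compare normal densities. Removing $\bE_1$ and the $O(\delta)$ term costs $O(\sqrt{n\delta})$ in total variation.
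\end{proof}

The next two subsections prove the following result.

\begin{proposition}\label{loc}
Let $H\to0$, $n\le H^{-9}$, $\liminf nH>c_*$ and $\eta_n\to0$. There are random variables $U_n$ such that $a_n(U_n-\mu_n)\dto\Ch$ and
\[
\log|t|=U_n+o_P(H^{-2/3}),
\]
uniformly over all $(b,t)$ with $|b-1|\le\eta_nH^{1/6}$ and $Q(b,t)\le\min_{t'}Q(b,t')+\eta_n$.
\end{proposition}

\subsection{Hitting probabilities}\label{hit}

We work under the hypotheses of Proposition \ref{loc}. All estimates are uniform in $b$. Put $c=dH$, and define $u^*$ by
\[
v(u^*)=v^*=\frac{\sigma^2}{c-1}.
\]
Then $u^*=\mu_n+O(1)$, $-u^*\gtrsim1/H$ and $cv^*=\sigma^2+v^*\asymp1$.

Let $\lambda=\lceil\log^2H\rceil$ and $\epsilon=2^{-\lambda}$. We call a sequence of events \emph{overwhelming} if the complements have probability at most $e^{-c'\lambda^2}$ for some $c'>0$. This property is preserved when $e^{O(\lambda)}$ events, with a common $c'$, are intersected.

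\medskip\noindent\emph{Discretization.}
Let $L=H^{-3/4}+O(1)$ be a multiple of $\log2$. Set $u_j=u^*-(J+1-j)L$ for $0\le j\le J+1$, where $J$ is the least integer for which $v(u_0)\le\epsilon^{1/2}$. The \emph{levels} are the points of $u^*+(\log2)\mathbb Z$ from $u_0$ up to the point $\bar u$ with $a/8<e^{\bar u}\le a/4$. There are $O(\lambda/H)$ levels.

The \emph{cells} of level $u$ are the intervals of the grid $\theta_0+\epsilon e^u\mathbb Z$. Let $\pi_u\theta$ be the endpoint nearer to $\theta_0$ of the level-$u$ cell containing $\theta$. Summing over levels $u'$, define
\[
\tilde\bX^u(\theta)=\bX^{\bar u}(\pi_{\bar u}\theta)+\sum_{u\le u'<\bar u}(\bG_{u'+\log2}-\bG_{u'})(\pi_{u'}\theta),
\qquad\tilde\bX=\tilde\bX^{u_0}.
\]
The process $\tilde\bX^u$ is constant on cells of level $u$.

By (\ref{coarse}) and Dudley's bound, the oscillation of one coordinate of any term above, before rounding, over a cell of its level has sub-Gaussian norm $O(\epsilon^{1/2})$. The supremum of $|G_{u_0}|$ over an interval of length $e^{u_0}$ has sub-Gaussian norm $O(\epsilon^{1/4}H^{-1/2})$. There are $e^{O(\lambda/H)}$ such cells and intervals. Since $\epsilon$ is smaller than every power of $H$, with overwhelming probability
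\begin{equation}\label{disc}
\sup_{[a,1]}|\bX-\tilde\bX|\le n^{-5}.
\end{equation}

For a radius $\rho$ and a cell $\cC$ of level $u$, put
\[
p_u(\bx)=P\Big\{\min_{\theta\in\cC}\big|\bx-(\tilde\bX-\tilde\bX^u)(\theta)\big|\le\rho\Big\}.
\]
This function does not depend on $\cC$, and it depends on $\bx$ only through $|\bx|$. We have $p_{u_0}=1\{|\bx|\le\rho\}$. Let $\phi_w$ denote the $N(0,wI_d)$ density. A union bound over subcells gives
\begin{equation}\label{first}
p_u\le e^{u-u'}\phi_{v(u)-v(u')}*p_{u'},\qquad u>u' .
\end{equation}

\medskip\noindent\emph{A reference curve.}
For $u\le u^*+L$, let $D$ solve
\[
\frac{dD}{dv}=\frac{2D}\tau-1,\qquad\tau=\sqrt{cvD},\qquad D(u^*)=\frac{cv^*}{b^2}.
\]
With $q^2=D/v$ we have
\[
\frac{dq^2}{d\log v}=\frac{2q}{\sqrt c}-1-q^2\le-\Big(1-\frac1c\Big)q^2,\qquad
\frac{d\log D}{d\log v}=O(1/q).
\]
So $q$ grows at least like a fixed power of $v^*/v$ as $v$ decreases. It follows that the solution exists, and that
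\[
D\asymp1,\qquad1-v/D\asymp1,\qquad\tau\asymp e^{H(u-u^*)},\qquad\int_0^{v^*}dv/\tau\lesssim1 .
\]

For $0\le j\le J$, define
\[
\tau_j(u)=\tau(u_{j+1})+v(u)-v(u_{j+1}),\qquad\gamma_j=HL\,(1-v/D)(u_{j+1}).
\]
Then $\gamma_j\asymp H^{1/4}$, $\gamma_{j+1}/\gamma_j\to1$ uniformly, and $\tau_j>v$. Since $d\log\tau/du=H(1-v/D)+2Hv/\tau$ and $d\log\tau_j/du=2Hv/\tau_j$, we get
\begin{equation}\label{tilt}
\frac{\tau}{\tau_j}(u_{j+1}-w)=1-\gamma_j\frac wL+O(H^{1/2}),\qquad|w|\le L .
\end{equation}

Call $\rho$ \emph{admissible} if $\rho\in d^{-1/2}\mathbb N$ and $|\rho^2/d-D(u_0)|\le H^{3/10}$. For such $\rho$, put
\[
\Psi_j(u,\bx)=A_j+u-\frac d2\log\tau_j(u)-\frac{|\bx|^2}{2\tau_j(u)}\equiv\frac{F_j(u)-|\bx|^2}{2\tau_j(u)},
\]
where $A_j$ is the least constant such that $p_{u_j}\le e^{\Psi_j(u_j,\cdot)}$. Since $\tau_j>v$, inequality (\ref{first}) shows that equality holds at some point $\bz_j$. Set
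\[
k_j=-\log p_{u_j}(\bz_j),\qquad f_j=F_j/d-D .
\]
Then $k_0=0$ and $F_0(u_0)=\rho^2$. By (\ref{first}) and direct differentiation,
\begin{gather}
p_u(\bx)\le e^{\Psi_j(u,\bx)},\qquad u\ge u_j,\label{upper}\\
\frac{df_j}{dv}=\frac{f_j}{\tau_j}+\frac D{\tau_j}\Big(1-\frac{\tau_j}\tau\Big)^2 .\label{ode}
\end{gather}
The constants $A_j$ are never computed. The next lemma shows that (\ref{upper}) is nearly sharp when $k_j$ is not too large.

\begin{lemma}\label{second}
Fix $C_0$. Suppose that $k_j\le\gamma_jL$, and that $|f_j|\le C_0H^{3/10}$ on $[u_j,u_{j+1}+H^{-7/10}]$. Put
\[
\psi_j=\int_0^L\Big(\frac{\gamma_jw}L-\frac{k_j}{2L}\Big)^2dw\le\frac{\gamma_j^2L}3 .
\]
Let $u$ be a level with $|u-u_{j+1}|\le H^{-7/10}$, and let $H^{-1/5}\le\xi\le H^{-1/3}$. If $|\Psi_j(u,\bx)-\psi_j|\le\xi$, then $-\log p_u(\bx)\lesssim\xi$.
\end{lemma}

\begin{proof}
Write $k=k_j$, $T=u-u_j$, $T'=T-\xi$ and $\omega=(1-k/T)^{1/2}$. Inside a cell of level $u$, choose $\asymp\epsilon e^T$ cells of level $u_j$ at successive distances $4e^{u_j}$, and index them by $i$. Reveal the white noise in order of decreasing interval length. Let $\bR_i(w)$ be $\bx$ minus the contribution to $\tilde\bX-\tilde\bX^u$, on cell $i$, of the intervals with length in $(e^{u-w},e^u]$.

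The process $\bR_i$ is a Brownian motion with variance rate $2Hv(u-w)$. For $\Psi(w)=\Psi_j(u-w,\bR_i(w))$, It\^o's formula gives
\begin{equation}\label{ito}
d\Psi=-(1+m^2)\,dw+\sqrt2\,m\,dW_i,\qquad m=\frac{\sqrt{Hv}\,|\bR_i|}{\tau_j},
\end{equation}
where $W_i$ is a standard Brownian motion. Until $|\Psi|$ reaches $3H^{-1/2}$, we have $|\bR_i|^2=dD(1+O(H^{3/10}))$. By (\ref{tilt}), up to that time,
\begin{equation}\label{m}
m=1-\gamma_jw/L+O(H^{3/10}).
\end{equation}

\emph{Step 1: a barrier event.} Put $\tilde W_i(w)=W_i(w)-\sqrt2\,\omega w$. Let $\mathcal B_i$ be the event that
\begin{itemize}
\item $\tilde W_i$ stays in $[-2\sqrt L,1]$ on $[0,T']$, and $\tilde W_i(T')\ge0$;
\item the integral $\int(m-1)\,d\tilde W_i$, stopped when $|\Psi|$ reaches $3H^{-1/2}$, stays within $\pm H^{-1/5}$ on $[0,T']$.
\end{itemize}
Consider the measure under which $\tilde W_i$ is a Brownian motion. The first requirement has probability $\gtrsim L^{-3/2}$, by the standard formula for Brownian motion killed outside a strip. The second is overwhelming, since the quadratic variation is $O(H^{-1/4})$. Girsanov's theorem gives
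\[
P(\mathcal B_i)\gtrsim L^{-3/2}e^{-\omega^2T'} .
\]

Rewrite (\ref{ito}) as
\[
d\Psi=-\{(m-\omega)^2+k/T\}\,dw+\sqrt2\,m\,d\tilde W_i .
\]
On $\mathcal B_i$, up to the stopping time, $|\Psi|\le k+O(\xi+\sqrt L)\le2H^{-1/2}$, so stopping does not occur before $T'$. By (\ref{m}) and $\omega=1-k/(2L)+O(H^{3/10})$, we have $\int_0^{T'}(m-\omega)^2dw=\psi_j+O(\xi)$. Hence $\Psi(T')=-k+O(\xi)$ on $\mathcal B_i$.

Write $\tau$ and $v$ for their values at $u_j$. Since $dF_j/du=O(\tau)$ and $|\bz_j|^2=F_j(u_j)+2k\tau_j(u_j)$, we conclude that on $\mathcal B_i$,
\begin{equation}\label{near}
|\bR_i(T')|^2=|\bz_j|^2+O(\tau\xi).
\end{equation}

\emph{Step 2: landing in a shell.} There is a $w_0\asymp Hv$ such that $p_{u_j}\ge e^{-k-2}$ on the shell
\[
\mathcal S=\Big\{\bx':\ 0\le|\bz_j|-|\bx'|\le\sqrt{w_0/(k+1)}\Big\}.
\]
This is clear for $j=0$. For $j\ge1$, the field $\tilde\bX-\tilde\bX^{u_j}$ on a cell contains an independent constant Gaussian term of variance $w_0\asymp Hv$. This term comes from the intervals with length in $(e^{u_j}/2,e^{u_j}]$ that cover the cell. Hence $p_{u_j}$ is the convolution of $\phi_{w_0}$ with a $[0,1]$-valued function. H\"older's inequality gives, for $r>1$,
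\[
p_{u_j}(\bz_j)^r\le p_{u_j}(\bx')\exp\Big\{\frac{r|\bx'-\bz_j|^2}{2w_0(r-1)}\Big\}.
\]
Take $r=1+1/(k+1)$ and use rotation invariance.

The increment $\bR_i(T)-\bR_i(T')$ has coordinate variance $\asymp\tau^2\xi/d$. With probability at least $1/2$, its component orthogonal to $\bR_i(T')$ has squared norm $O(\tau^2\xi)$. Given this and (\ref{near}), the endpoint lies in $\mathcal S$ whenever the standardized radial component falls in a certain interval. That interval has length $\gtrsim\{(k+1)\xi\}^{-1/2}$ and lies within $O(\sqrt\xi)$ of zero. Therefore $\mathcal A_i=\mathcal B_i\cap\{\bR_i(T)\in\mathcal S\}$ satisfies
\[
P(\mathcal A_i)\ge e^{-\omega^2T-O(\xi)} .
\]

\emph{Step 3: the second moment.} Let $\chi_i$ indicate that $|\bx-(\tilde\bX-\tilde\bX^u)|\le\rho$ somewhere on cell $i$. Given the noise of intervals longer than $e^{u_j}$, the $\chi_i$ are independent with means $p_{u_j}(\bR_i(T))$. Set
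\[
S=\sum_i1_{\mathcal A_i}\,\chi_i\,\frac{e^{-k}}{p_{u_j}(\bR_i(T))}.
\]
Each summand is at most $e^2$. Since $\omega^2T=T-k$ and $\lambda\le\xi$, we have $ES\ge e^{-O(\xi)}$.

Suppose that cells $i$ and $i'$ are at distance in $[4e^{u-w},4e^{u-w+1})$, where $w\le T+1$ is an integer. After time $w$ they use disjoint noise. So the later increments of $W_{i'}$ are independent of $W_i$. The barrier at time $w$ and the endpoint conditions give
\[
P(\mathcal B_i\cap\mathcal B_{i'})\lesssim e^{-\omega^2T'}e^{-\omega^2(T'-w)_+}\lesssim e^{2\xi}e^{-\omega^2(2T-w)} .
\]
There are $O(e^{2T-w})$ such pairs. Thus
\[
ES^2\le e^2ES+O(e^{2\xi})\sum_we^{-(1-\omega^2)w}\le e^2ES+O(Te^{2\xi}).
\]
The bound $p_u(\bx)\ge(ES)^2/ES^2$ completes the proof.
\end{proof}

Let $\ell=H^{-3/10}+O(1)$ be a multiple of $\log2$.

\begin{lemma}\label{induct}
There is a $C_0$ such that, for large $n$, the hypotheses of Lemma \ref{second} on $k_j$ and $f_j$ hold for all admissible $\rho$ and all $j\le J$. Moreover:
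\begin{enumerate}
\item[\textup{(a)}] For $j<J$, $0\le(F_j-F_{j+1})(u_{j+1})\le H^{-1/4}\tau(u_{j+1})$.
\item[\textup{(b)}] $f_J(u^*)=\Lambda f_0(u_0)+O(H^{1/2})$, where $\Lambda\ge1$ does not depend on $\rho$.
\item[\textup{(c)}] $A_J$ is nondecreasing in $\rho$, and changes by $O(1)$ between consecutive admissible radii.
\item[\textup{(d)}] If $|u-u^*|\le H^{-7/10}/2$ and $|\Psi_J(u,\bx)-2\ell|\le H^{-1/4}$, then $p_u(\bx)\ge1-e^{-\lambda^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Suppose that the hypotheses hold for $j<J$. Evaluate all functions at $u_{j+1}$. By (\ref{tilt}),
\[
\tau'\equiv\tau_{j+1}=\tau\{1+\gamma_{j+1}(1+o(1))\}.
\]
By definition, $F_{j+1}=\sup_\bx\{|\bx|^2+2\tau'\log p_{u_{j+1}}(\bx)\}$. Evaluate the expression in braces at a point where $\Psi_j=\psi_j$, and apply Lemma \ref{second} with $\xi=H^{-1/5}$. This gives
\[
F_{j+1}\ge F_j-2\tau\{\psi_j+O(H^{-1/5})\}.
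\]
On the other hand, (\ref{upper}) gives $|\bz_{j+1}|^2\le F_j+2\tau k_{j+1}$, so
\[
F_{j+1}=|\bz_{j+1}|^2-2\tau'k_{j+1}\le F_j-2(\tau'-\tau)k_{j+1}.
\]
Since $\psi_j\le\gamma_j^2L/3\le(1/3+o(1))H^{-1/4}$, these two inequalities prove (a). They also give
\[
k_{j+1}\le(1/3+o(1))\gamma_{j+1}L ,
\]
which closes the induction for $k_j$.

Now solve the linear equation (\ref{ode}) successively on the blocks $[u_j,u_{j+1}]$. Its homogeneous solution grows by a factor between $1$ and a constant. By (\ref{tilt}), the forcing term contributes $O(H^{1/2})$. By (a), the jumps between blocks contribute at most a constant times
\[
\frac{H^{-1/4}}d\sum_j\tau(u_j)\lesssim\frac{H^{-1/4}}{dHL}\lesssim H^{1/2}.
\]
The constants here do not involve $C_0$. This closes the induction for $f_j$ and proves (b).

For (c), monotonicity is clear. Put $\delta=d^{-1/2}$ and let $\bN$ be standard normal in $\mathbb R^d$. Since $\rho\asymp\sqrt d$, any $\bz$ with $|\bz|\le\rho+\delta$ satisfies $P(|\bz+\delta\bN|\le\rho)\gtrsim1$. Indicating the radius by a superscript, we obtain
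\[
p^{\rho+\delta}_{u_J}(\bx)\lesssim(\phi_{\delta^2}*p^\rho_{u_J})(\bx)\le\exp\Big\{\Psi^\rho_J(u_J,\bx)+\frac{|\bx|^2}{2d\,\tau_J(u_J)^2}\Big\}.
\]
At $\bx=\bz_J^{\rho+\delta}$ we have $|\bx|^2=O(d)$, and $\tau_J(u_J)\asymp1$. This proves (c).

For (d), take $\asymp\epsilon e^\ell$ subcells of level $u-\ell$ at successive distances $4e^{u-\ell}$. By (\ref{ito}) and (\ref{m}), each of them has $|\Psi(\ell)|\le3H^{-1/4}$, except with probability $\exp(-c'H^{-1/5})$. By Markov's inequality, at least half of them do, except with twice that probability. Given the coarser noise, these subcells come within distance $\rho$ independently. By Lemma \ref{second}, each does so with probability at least $\exp\{-O(H^{-1/4})\}$. Since $\ell/H^{-1/4}$ is a positive power of $1/H$, (d) follows.
\end{proof}

\subsection{Proof of Proposition \ref{loc}}

We first let $b$ range over a grid of mesh $n^{-5}$. In this subsection $\bG_u$ stands for $\bG_u(\theta_0)$. We use Bernstein's inequality in the following form. Let $\bx$ and $\bx'$ be deterministic shifts of jointly Gaussian vectors with i.i.d.\ coordinate pairs. Then, with overwhelming probability,
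\begin{equation}\label{bern}
|\langle\bx,\bx'\rangle-E\langle\bx,\bx'\rangle|\lesssim\lambda^2d^{-1/2}(E|\bx|^2E|\bx'|^2)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 1: reduction to the true location.}
Cover $[a,1]$ by the following \emph{side cells}. At each level $u$, take the cells in $\{2e^u\le|\theta-\theta_0|\le4e^u\}$. Add cells of level $\bar u$ to cover the remaining distant points, and cells of level $u_0$ to cover the remaining near points. Keep only the cells that meet $[a,1]$. There are $e^{O(\lambda)}$ side cells.

Say that a side cell is \emph{hit} if $|\by/b-\tilde\bX|\le\rho$ somewhere on it. For a side cell $\cC$ of level $u$, the vector $\bx_\cC=\by/b-\tilde\bX^u(\cC)$ is independent of $\tilde\bX-\tilde\bX^u$ on $\cC$. Indeed, an interval of length at most $e^u$ that meets $\cC$ contains neither $0$ nor $\theta_0$, except for the innermost cells, where $\tilde\bX-\tilde\bX^u=0$. So $\cC$ is hit with conditional probability $p_u(\bx_\cC)$.

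For each level $u$, let $j$ be the largest index $j\le J$ with $u_j\le u$. Put
\[
\bx_u=\by/b-\bX^u(\theta_0)=b^{-1}\{\be+\bG_u+(1-b)\bX^u(\theta_0)\}.
\]
The difference $\bx_\cC-\bx_u$ is the white noise integral of a $\{0,\pm1\}$-valued function whose support has measure $O(Hv)$. Its coordinate covariances with $\bG_u$ and $\bX^u(\theta_0)$ are therefore also $O(Hv)$. Since $\tau_j(u)\asymp1\wedge\sqrt{cv}$, inequality (\ref{bern}) gives
\[
|\Psi_j(u,\bx_\cC)-\Psi_j(u,\bx_u)|\lesssim\lambda^2(1+cv).
\]
Combine this with (\ref{upper}) and Lemma \ref{induct}(d). With overwhelming probability, the following hold for all $b$ in the grid, all admissible $\rho$ and all levels $u$:
\begin{itemize}
\item[(H1)] If $\Psi_j(u,\bx_u)\le-\lambda^3(1+cv)$, then no side cell of level $u$ is hit.
\item[(H2)] If $|u-u^*|\le H^{-7/10}/2$ and $|\Psi_J(u,\bx_u)-2\ell|\le\lambda$, then the side cells of level $u$ are hit.
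\end{itemize}

\medskip\noindent\emph{Step 2: the profile over levels.}
Write $|\bx_u|^2=d\,\Gamma(u)+N(u)$, where $N$ is centered and
\[
b^2\Gamma=\sigma^2+v+(1-b)^2(\theta_0^{2H}-v).
\]
Then $\Psi_j(u,\bx_u)=\bar\Psi_j(u)-N(u)/(2\tau_j(u))$ with $\bar\Psi_j$ deterministic. Differentiation gives
\begin{equation}\label{drift}
\bar\Psi_j'=1-\frac{cv}{b^2\Gamma}\Big\{1-\Big(1-\frac{b\Gamma}{\tau_j}\Big)^2\Big\}\ge1-\frac{cv}{\sigma^2+v}=\frac{(c-1)(v^*-v)}{\sigma^2+v}.
\end{equation}
For $j=J$ and $u\ge u_J$ we have $b\Gamma/\tau_J=1+O(|b-1|)$. In that case the inequality in (\ref{drift}) is an equality up to $o(H^{1/3})cv$.

By (\ref{bern}), with overwhelming probability, at all levels,
\begin{equation}\label{noise}
|N(u)|\lesssim\lambda^2\sqrt d,\qquad|N(u)-N(u')|\lesssim\lambda^2\{d\,|v(u)-v(u')|\}^{1/2}.
\end{equation}
In particular, $N/\tau_j$ oscillates by $O(\lambda^2\sqrt L)$ over the levels in $[u_j,u_{j+1}]$.

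Put $\Xi(w)=\Psi_J(u^*+w,\bx_{u^*+w})-\Psi_J(u^*,\bx_{u^*})$, which does not depend on $\rho$. For $|w|\le L$, define
\[
M(w)=-\frac{\langle\be+\bG_{u_J},\bG_{u^*+w}-\bG_{u^*}\rangle}{cv^*}.
\]
This does not depend on $b$. Given $\bG_{u_J}$, it is a two-sided Brownian motion with variance rate $2+o_P(1)$.

Let $u=u^*+w$ with $|w|\le L$. The difference $N(u)-N(u^*)$ is the centered version of $\langle\bx_u+\bx_{u^*},\bG_u-\bG_{u^*}\rangle$. Also
\[
E|\bx_u+\bx_{u^*}-2(\be+\bG_{u_J})|^2\lesssim dH^{1/4}.
\]
By (\ref{bern}), replacing the first factor of the inner product by $2(\be+\bG_{u_J})$ costs $O(\lambda^2H^{-1/4})$. By (\ref{noise}), so does replacing $\tau_J$ by $cv^*$ in the increment of $N/\tau_J$. Together with (\ref{drift}), this yields
\begin{equation}\label{window}
\Xi(w)=M(w)-(1-1/c)Hw^2+o(Hw^2+H^{-1/3}),\qquad|w|\le L,
\end{equation}
uniformly over levels and over $b$.

For $w\ge L$, put $g=c(v-v^*)\gtrsim H^{1/4}$. By (\ref{drift}), $\bar\Psi_J(u^*)-\bar\Psi_J(u^*+w)\gtrsim gL$. By (\ref{noise}), the random part of $\Xi(w)$ is $O(\lambda^2\sqrt{g/H})=o(gL)$. Hence
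\begin{equation}\label{far}
-\Xi(w)\gtrsim gL\gtrsim H^{-1/2}(1+cv),\qquad w\ge L .
\end{equation}

Let $U_n=u^*+w$ be a level that maximizes $M(w)-(1-1/c)Hw^2$ over $|w|\le L$. Set $w=H^{-2/3}z$ and multiply by $H^{1/3}$. The criterion converges to $\sqrt2W(z)-(1-1/c)z^2$, which has a unique maximizer and tends to $-\infty$ at infinity. Brownian scaling gives $a_n(U_n-\mu_n)\dto\Ch$.

Fix $\delta>0$. Since $\ell=o(H^{-1/3})$, it follows from (\ref{window}) and (\ref{far}) that, with probability tending to one,
\begin{equation}\label{gap}
\Psi_J(u,\bx_u)\le\Psi_J(U_n,\bx_{U_n})-3\ell-\lambda^3(1+cv)
\end{equation}
for all $b$ in the grid and all levels $u\ge u_J$ with $|u-U_n|>\delta H^{-2/3}$.

\medskip\noindent\emph{Step 3: choice of the radius.}
By (\ref{noise}), $|\bx_{u^*}|^2-dD(u^*)=o(dH^{3/10})$. By Lemma \ref{induct}(b), as $\rho$ runs through the admissible radii, $\Psi_J(U_n,\bx_{U_n})$ passes from below $-c'H^{-7/10}$ to above $c'H^{-7/10}$. By Lemma \ref{induct}(c), for each $b$ there are consecutive admissible radii $\rho<\rho'$ at both of which it equals $2\ell+O(1)$.

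By (H2), a side cell is hit at radius $\rho$. By (H1) and (\ref{gap}), at radius $\rho'$ no side cell of a level $u\ge u_J$ with $|u-U_n|>\delta H^{-2/3}$ is hit.

It remains to exclude the levels below $u_J$, still at radius $\rho'$. By (\ref{window}), $-\Psi_J(u_J,\bx_{u_J})\gtrsim H^{-1/2}$. We proceed downward through the blocks. Lemma \ref{induct}(a) and $\tau_{j+1}\ge\tau_j$ show that
\[
\Psi_j(u_{j+1},\bx)\le\Psi_{j+1}(u_{j+1},\bx)+H^{-1/4}\qquad\text{whenever }\Psi_{j+1}(u_{j+1},\bx)\le0 .
\]
On block $j<J$ we have $\bar\Psi_j'\gtrsim HL$ by (\ref{drift}), while the random part oscillates by $O(\lambda^2\sqrt L)=o(H^{-1/2})$. Hence
\[
\Psi_j(u_j,\bx_{u_j})\le\Psi_{j+1}(u_{j+1},\bx_{u_{j+1}}),
\]
and $-\Psi_j(u,\bx_u)\gtrsim H^{-1/2}$ at every level below $u_J$. By (H1), none of these levels contains a side cell that is hit.

Finally, let $(b,t)$ be as in the proposition, and round $b$ to the grid. By (\ref{disc}), and because $\rho\asymp\sqrt d$, the distance $|\by/b-\tilde\bX(\theta_0+t)|$ is at most $\rho+o(d^{-1/2})<\rho'$. So $\theta_0+t$ lies in a side cell that is hit at radius $\rho'$. Therefore $|\log|t|-U_n|\le\delta H^{-2/3}+O(1)$. As $\delta$ is arbitrary, the proposition follows. \qed

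\subsection{Proof of Theorem \ref{chern}}

\emph{Part \textup{(i)}.} The variance of $\int_0^1X$ and its covariance with $X(\theta_0)$ both equal $1/2+O(H)$. Hence $\tilde\beta_n-1=O_P(H+n^{-1/2})=o_P(H^{1/6})$, and Proposition \ref{loc} applies.

\medskip\noindent\emph{Part \textup{(iii)}, and the location in part \textup{(ii)} when $n\ge H^{-8}$.} For such $n$, Lemma \ref{rate} confines the minimizers of $Q$ and of $Q(1,\cdot)$ to $|g|+|h|^H\le1/H$, with probability tending to one. By (\ref{sup}) and summation over shells, the same is true of all points within $1$ of minimizing $|h|^{2H}-2B_H(h)$. On this set, (\ref{local}) becomes
\begin{equation}\label{big}
\sigma^{-2}Q=g^2-2g\zeta+|h|^{2H}-2B_H(h)+o_P(1),
\end{equation}
because the error is $O_P(\delta_nH^{-2}+n^{-1/2}H^{-3})$.

First take $n=\lceil H^{-8}\rceil$ and $b=1$. By (\ref{big}) and Proposition \ref{loc}, for every sequence $\eta\to0$, the infimum and supremum of $\log|h|$ over the $\eta$-minimizers of $|h|^{2H}-2B_H(h)$ both obey the limit law in (iii). This statement involves only $H$ and $\eta$, and it proves (iii). For arbitrary $n\ge H^{-8}$, equation (\ref{big}) shows that $\hat t/r_n$ is such an $\eta$-minimizer. This gives the first claim in (ii) for these $n$.

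\medskip\noindent\emph{The location in part \textup{(ii)} when $n<H^{-8}$.} Whenever $nH^{7/6}\to\infty$, Lemma \ref{rate} gives $d|\hat t|^{2H}=O_P(1/H)$. The normal equation, with $\bB$ evaluated at $\hat t$, is
\begin{equation}\label{normal}
\hat b-1=\frac{\langle\be,\bV\rangle+\langle\be,\bB\rangle-|\bB|^2-\kappa(\hat t)|\bV|^2-\langle\bV,\bB^\perp\rangle}{|\bV+\bB|^2}.
\end{equation}
Here $\kappa(\hat t)=-(1/2+o_P(1))|\hat t|^{2H}$. By Lemma \ref{rate} and (\ref{sup}), the last four terms of the numerator are $O_P(1/H)$, and the denominator is $|\bV|^2+O_P(1/H)$. Thus
\[
\hat b-1=O_P(n^{-1/2}+(nH)^{-1})=o_P(H^{1/6}),
\]
and Proposition \ref{loc} applies.

\medskip\noindent\emph{The slope.} By what we have proved, there is a deterministic $r$ such that $P(|\hat t|\le r)\to1$ and
\[
R\equiv dr^{2H}\sim2\sigma^2/H,\qquad d|\hat t|^{2H}=(1+o_P(1))R .
\]
Let $x=\sigma\sqrt d\,E\sup_{|t|\le r}B(t)$, so that $x\asymp R$ by (\ref{sup}). For each fixed $q>0$, Gaussian concentration and self-similarity give
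\[
\sup_{|t|^H\le qr^H}\langle\be,\bB(t)\rangle=(q+o_P(1))x .
\]
Moreover, $Q(1,\hat t)-Q(\hat b,\hat t)=(\hat b-1)^2|\bV+\bB|^2=o_P(R)$. It follows that
\[
R-2x\le R-2\langle\be,\bB(\hat t)\rangle+o_P(R)\le q^2R-2qx+o_P(R).
\]
Letting $q$ approach $1$ from either side gives $x\sim R$. Taking $q=1$ gives $\langle\be,\bB(\hat t)\rangle=(1+o_P(1))R$. The same then holds for $\langle\be,\bB^\perp(\hat t)\rangle$.

For fixed $\eta>0$, condition on $\bV$ and apply concentration again:
\[
\sup_{|t|\le r}\langle\be\pm\eta\bV,\bB^\perp(t)\rangle\le\{(1+\eta^2/\sigma^2)^{1/2}+o_P(1)\}R .
\]
Letting $\eta\downarrow0$ shows that $\langle\bV,\bB^\perp(\hat t)\rangle=o_P(R)$. The numerator in (\ref{normal}) is therefore $\langle\be,\bV\rangle+R/2+o_P(R)$, which proves (\ref{bias}). \qed

\subsection{Proof of Theorem \ref{lower}}

Now $\sigma$ is the true standard deviation. We do not project, so $d=n$ and $c=nH$. Put
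\[
S(u)=\sigma^2+v(u),\qquad\bR_u=\boldsymbol\varepsilon+\bG_u(\theta),\qquad\Phi(u)=u+\log\phi_{S(u)}(\bR_u).
\]
The process $\bR_u$ is an $n$-dimensional Brownian motion evaluated at time $S(u)$. Let $\Pi$ be the posterior law of $\theta$ given $\by$ and $\mathcal W$. The next lemma uses a change of measure familiar from converse theorems in channel coding \cite{vh}.

\begin{lemma}\label{post}
Let $u'$ and $u^{(1)},\dots,u^{(m)}$ be deterministic, with $m$ fixed. Suppose that $e^{u^{(i)}}\le|\Theta_n|/2$ and that $cv/S=O(1)$ at each $u^{(i)}$. Then
\[
\Pi\{t:|t-\theta|\le e^{u'}\}\le O_P(1)\sup_{k\ge1}k^2\exp\Big\{\Phi(u'-k)-\max_i\Phi(u^{(i)})\Big\},
\]
where the $O_P(1)$ term is tight uniformly in $u'$.
\end{lemma}

\begin{proof}
The posterior density is proportional to $\phi_{\sigma^2}(\by-\bX(t))$. Write $\by-\bX^u(t)=\bR_u-\bE(t)$, where $\bE(t)=\bX^u(t)-\bX^u(\theta)$. Given $\theta$, the vector $\bE(t)$ is independent of $\bR_u$.

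If $|t-\theta|\ge e^u$, then $\bG_u(t)$ is independent of both. Since $\bR_u$ has density $\phi_S$, we obtain
\[
E\{\phi_{\sigma^2}(\by-\bX(t))/\phi_S(\bR_u)\mid\theta\}=1 .
\]
Hence the integral of $\phi_{\sigma^2}(\by-\bX(t))$ over $e^u\le|t-\theta|\le e^{u+1}$ equals $e^{\Phi(u)}V_u$, with $EV_u\le2e$. Since $\sum_kk^{-2}V_{u'-k}=O_P(1)$, this bounds the numerator of the posterior probability.

For the denominator, let $u=u^{(i)}$ and compare
\[
p(\by)=\frac1{|\Theta_n|}\int_{\Theta_n}\phi_{\sigma^2}(\by-\bX(t))\,dt,\qquad
q(\by)=\frac1{|\Theta_n|}\int_{\Theta_n}\phi_S(\by-\bX^u(t))\,dt .
\]
Given $\mathcal W$, both are probability densities, and $p$ is the true one. So $E(q/p)\le1$ and $q/p=O_P(1)$. For $|t-\theta|\le e^u$, (\ref{coarse}) gives
\[
E|\log\phi_S(\bR_u-\bE(t))-\log\phi_S(\bR_u)|\lesssim(cv/S)^{1/2}+cv/S=O(1).
\]
Apply Jensen's inequality on an interval of length $e^u$ in $\Theta_n$ with endpoint $\theta$. It gives $\log(|\Theta_n|q)\ge\Phi(u)-O_P(1)$, and the lemma follows.
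\end{proof}

For any estimator and any $\eta>0$, conditioning on the data shows that
\begin{equation}\label{bayes}
P(|T_n-\theta|\le r)\le\eta+P\big(\Pi\{t:|t-\theta|\le2r\}>\eta\big).
\end{equation}

The mean of $\Phi$ has derivative $1-cv/S$. Its centered part is $-\chi$, where $\chi(u)=|\bR_u|^2/(2S)-n/2$. For $u<u''$, the increment $\chi(u'')-\chi(u)$ is a second order Gaussian chaos with variance $n\{1-S(u)/S(u'')\}$. If $cv/S=O(1)$ at $u''$, this variance is $O(u''-u)$. Chaining with subexponential increments, followed by summation over dyadic shells, gives for any $w_0\ge1$
\begin{equation}\label{chain}
\sup_{u\le u''}\frac{|\chi(u)-\chi(u'')|}{w_0^{1/2}\{1+(u''-u)/w_0\}^{2/3}}=O_P(1).
\end{equation}

In case (ii), we have $v\le1/2$ for $u\le0$, so $1-cv/S$ is bounded below by a positive constant there. Take $m=1$, $u^{(1)}=\log(|\Theta_n|/2)$ and $w_0=1$. By (\ref{chain}), the bound in Lemma \ref{post} tends to zero in probability as $u'\to-\infty$, uniformly for large $n$. Now (\ref{bayes}) proves (ii).

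In case (i), define $u^*$ by $v(u^*)=\sigma^2/(c-1)$. Since $-u^*\gtrsim H^{-1}\log(2+c)$, all points $u^*+O(H^{-2/3})$ lie below $\log(|\Theta_n|/2)$. It\^o's formula gives
\[
d\chi=-\chi\,d\log S+\langle\bR,d\bR\rangle/S .
\]
Over a range of length $O(H^{-2/3})$ around $u^*$, the first term contributes $O_P(H^{-2/3}n^{-1/2})=o_P(H^{-1/3})$. The martingale term has variance rate $2+o_P(1)$. Therefore, weakly on compact sets,
\[
H^{1/3}\{\Phi(u^*+H^{-2/3}z)-\Phi(u^*)\}\dto\sqrt2W(z)-(1-1/c)z^2,
\]
where $1/c$ is replaced by its limit. At $u^*-w$, $w>0$, the derivative of the mean is $\gtrsim Hw\wedge1$. So (\ref{chain}), with $w_0=H^{-2/3}$, shows that large negative $z$ and the factor $k^2$ are negligible in Lemma \ref{post}.

Apply that lemma and (\ref{bayes}) with $\log r=\mu_n+z/a_n$ and $u^{(i)}=\mu_n+z_i/a_n$, where $z_i>z$. After Brownian scaling, the limit superior in (i) is at most
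\[
P\Big\{\sup_{z'\le z}(W(z')-z'^2)\ge\max_i(W(z_i)-z_i^2)\Big\}.
\]
Letting the $z_i$ fill a dense subset of $(z,\infty)$ gives $P(\Ch\le z)$. \qed

\subsection{Proof of Theorem \ref{main} when $H\to0$}

Put
\[
\mu_n^\circ=\frac1{2H}\log\frac{2\sigma^2}{nH},\qquad\text{so that}\qquad\mu_n-\mu_n^\circ=-\frac1{2H}\log\Big(1-\frac1{nH}\Big).
\]

\emph{Sufficiency.} If $nH^{4/3}\to\infty$, then $\mu_n-\mu_n^\circ=o(H^{-2/3})$. By Theorem \ref{chern}(ii) and (iii), $\log|\hat\Delta_n|$ and $\log|\Delta_H|$ have the same continuous limit law under the same normalization. Their Kolmogorov distance therefore tends to zero.

With probability tending to one, $|\hat t|<n^{-2}$. Then $\hat\theta_n$ coincides with the least squares estimator over $[\theta_0-2n^{-2},\theta_0+2n^{-2}]$. With our rule for ties, that estimator is equivariant under reflection about $\theta_0$. By Lemma \ref{inv}, the laws of $\hat\Delta_n$ and $-\hat\Delta_n$ are within $o(1)$ in total variation. Since $\Delta_H$ is symmetric, $\mathcal K_n\to0$.

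\medskip\emph{Necessity.} Let the errors be normal, and let $\sigma$ be their standard deviation. Suppose that $nH^{4/3}$ is bounded and $\mathcal K_n\to0$. Since $s_n-\sigma=O_P(n^{-1/2})=o_P(H^{1/3})$, Theorem \ref{chern}(iii) gives
\[
2^{-1/3}H^{2/3}(\log|\hat t|-\mu_n^\circ)\dto\Ch .
\]
In particular, with $r=e^{\mu_n^\circ}$, we have $P(|\hat t|\le r)\to1/2$. As $|\hat t|\le1$ and $\Ch$ is unbounded above, $H^{2/3}\mu_n^\circ\to-\infty$. Also $\log n=O(\log(1/H))$, so $\mu_n^\circ+H^{-2/3}<\log(n^{-2}/2)$ for large $n$.

Let $\delta=n^{-2}$ and $\Theta_n=[\theta_0-\delta/2,\theta_0+\delta/2]$. Let $T_n$ be the least squares estimator over $[\theta_0-\delta,\theta_0+\delta]$. On the event $|\hat t|\le r$, the estimator over the window of radius $2\delta$ about the true point is within $r$ of that point. By Lemma \ref{inv}, the probability of the latter event changes by $o(1)$ when the true point moves to any $\theta\in\Theta_n$. When it occurs, $|T_n-\theta|\le r$. Hence, with $\theta$ uniform on $\Theta_n$,
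\[
\liminf_nP(|T_n-\theta|\le r)\ge1/2 .
\]

If $nH\to\infty$, then $\mu_n-\mu_n^\circ\ge1/(2nH^2)\gtrsim H^{-2/3}$. Theorem \ref{lower}(i) then bounds the limit superior of this probability by a number less than $1/2$, a contradiction.

If instead $nH\to c_0\in[1,\infty)$, take $u^{(1)}=\mu_n^\circ+H^{-2/3}$. On $(-\infty,u^{(1)}]$ we have $1-cv/S\ge1/(c_0+1)-o(1)$. Lemma \ref{post}, (\ref{bayes}) and (\ref{chain}) with $w_0=1$ then give $P(|T_n-\theta|\le r)\to0$, again a contradiction. Together with Section \ref{away}, this proves Theorem \ref{main}. \qed

\end{document}
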